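\documentclass[abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pol}{\mathcal P}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PP}{\textsf{P}}
\newcommand{\dg}{^\circ}

\title{Partitioning Polygons with Holes and Graph Drawings into Greedily Routable Regions Is Inapproximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a greedily routable region (GRR), a message can always get closer to its destination without leaving the region. A routing protocol of Tan and Kermarrec needs a partition of the network area, a polygon with holes, into as few GRRs as possible. This problem is \NP-hard. N\"ollenburg, Prutkin and Rutter asked whether it can be approximated, and they asked the same for plane straight-line drawings of graphs.

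  We answer both questions in the negative, with the optimal exponent. For every $\eps>0$, it is \NP-hard to distinguish $n$-vertex polygons with holes that can be cut into \emph{three} GRRs from those that need more than $n^{1-\eps}$, while $2n$ GRRs always suffice. The same gap holds, with five in place of three, if the cuts must be diagonals or edges of a given triangulation. For plane drawings of maximum degree~4, it is \NP-hard to distinguish $n^{\eps}$ GRRs from $n^{1-\eps}$.
\end{abstract}

\section{Introduction}

Greedy geographic routing forwards a message to a neighbor that is closer to the destination. It needs no routing tables, but it fails at local minima of the distance. In a dense sensor network these occur mainly along the outer boundary and along large obstacles. One remedy is to cut the network area into regions without local minima and to keep one table entry per region. Convex regions are a possible choice~\cite{tbk}. Tan and Kermarrec~\cite{tk} proposed to allow every region that has no local minimum for any destination inside it, and they called such regions \emph{greedily routable regions (GRRs)}. They modeled the network area as a polygon with holes, proved that minimizing the number of GRRs is \NP-hard, and gave a heuristic.

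N\"ollenburg, Prutkin and Rutter~\cite{npr} showed that this heuristic can be far from optimal and began the search for algorithms with guarantees. They extended the problem to plane straight-line drawings, where the GRRs are the increasing-chord trees of Alamdari et al.~\cite{acglp}, and proved it \NP-hard there as well. They solved it for trees with non-crossing contacts between the GRRs. They also gave a 2-approximation for simple polygons that must be cut along a given triangulation. For general drawings and for polygons with holes, they left the existence of approximation algorithms open. To our knowledge, neither a nontrivial algorithm nor a hardness of approximation result has been published for these two cases.

Related problems suggest that holes should do little harm. Convex partition of a polygon with holes along diagonals has a 4-approximation~\cite{hm} and a quasi-polynomial approximation scheme~\cite{bbv}. Partition into pieces that fit in a unit square has a polynomial-time approximation scheme, also with holes~\cite{small}. Moreover, the \NP-hardness proofs for these two cases in~\cite{tk,npr} start from \textsc{Planar 3SAT}, whose optimization version has an approximation scheme.

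\paragraph{Contributions.}
We show that GRRs behave very differently. Fix any $\eps>0$, and let $n$ denote the number of vertices of the input. First, we prove that it is \NP-hard to distinguish plane drawings with a partition into $n^\eps$ GRRs from those that need more than $n^{1-\eps}$ (Theorem~\ref{thm:drawings}). Next, we prove the main result, which concerns the original problem of Tan and Kermarrec: it is \NP-hard to distinguish polygons with holes that can be cut into three GRRs from those that need more than $n^{1-\eps}$, where cuts may use arbitrary Steiner points (Theorem~\ref{thm:main}). Finally, we obtain a gap between five and $n^{1-\eps}$ in which the five GRRs respect a given triangulation (Theorem~\ref{thm:triang}). Taking each edge, or each triangle, as a GRR gives $O(n)$ pieces. Hence the exponent is optimal in all cases.

The difficulty with polygons is that a thin GRR fits through every passage, so the number of pieces running through a gadget cannot be limited. Our argument applies to any number of them. Pieces that cross a long strip are ordered from bottom to top, which gives each hole an integer \emph{level}. The shapes of the holes impose inequalities between levels, some of which involve a minimum or a maximum. We make these inequalities solvable with two levels if a formula is satisfiable, and unsolvable with any number of levels otherwise. In the second case, some piece has to end in each copy of the construction.

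The closest earlier technique is due to Bahoo et al.~\cite{bdmm}. In their hardness proof for increasing-chord spanning trees, the normals of short edges support a convex chain, so that each of them cuts off one target. They also proposed passing truth values from block to block in this way. Our Lemma~\ref{lem:fan} is a version of their device. Order constraints with minima and maxima are familiar from the work of Bodirsky and K\'ara~\cite{bk} on temporal constraint satisfaction, although we use none of its results. Creating a gap by repeating a gadget in series is standard.

\section{Preliminaries}

\subsection{Greedily routable regions}

\begin{definition}[\cite{tk}]
  A polygonal region $R$ is a \emph{GRR} if for all distinct $s,t\in R$ there is a segment $ss'\subseteq R$ with $|s't|<|st|$.
\end{definition}

A \emph{GRR decomposition} of a polygon with holes $\Pol$ is a family of GRRs, called \emph{pieces}, with disjoint interiors and union $\Pol$. Each piece is a simple polygon, so it has no articulation points. Its vertices need not be vertices of $\Pol$.

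The \emph{normal ray} at an interior point of an edge of a region is the ray perpendicular to the edge that starts by leaving the region. At an edge of a hole it points into the hole. We use two known facts.

\begin{lemma}\label{lem:known}
  Let $R$ be a simple polygon.
  \begin{enumerate}[(i)]
  \item $R$ is a GRR if and only if no normal ray of $R$ meets $R$ outside its origin~\cite[Theorem~1]{tk}.
  \item If $R$ is a GRR, then any $s,t\in R$ are joined by a path in $R$ along which the distance to $t$ strictly decreases~\cite[Lemma~1]{npr}.
  \end{enumerate}
\end{lemma}

\begin{observation}\label{obs:normal}
  Let $\rho$ be a normal ray of $\Pol$ with origin $s$. A piece that contains $s$ contains no other point of $\rho$.
\end{observation}

Indeed, near $s$ the region $\Pol$ is a halfplane, and $s$ is its unique closest point to any $t\in\rho$. So no path as in Lemma~\ref{lem:known}(ii) leads from $s$ to $t$.

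Two edges of a plane straight-line drawing \emph{conflict} if the normal line at an interior point of one meets the other. A drawing is a GRR if and only if it is connected and has no conflicting edges~\cite[Lemma~2]{npr}. A GRR decomposition of a drawing covers it by GRRs, any two of which share only finitely many points. Edges may be split, and the contacts between GRRs are not restricted.

\subsection{Repetition and nested rays}

All our reductions start from a 3SAT formula $\varphi$ with three distinct variables in each clause. They place $N$ copies of one construction in pairwise disjoint closed vertical slabs. Given a decomposition, a slab is \emph{clean} if every piece that meets it has points strictly to its left and strictly to its right. The projection of a piece to the $x$-axis is an interval with two endpoints. This gives the following.

\begin{observation}\label{obs:clean}
  If there are fewer than $N/2$ pieces, then some slab is clean.
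\end{observation}

The total number $n$ of vertices will satisfy $N\le n\le Nn_0$, where $n_0$ is polynomial in the size of $\varphi$. We always take $N=(4n_0)^{\lceil 1/\eps\rceil}$. Then $n^\eps\ge 4n_0$, and so
\begin{equation}\label{eq:gap}
  n_0\le n^\eps \qquad\text{and}\qquad n^{1-\eps}<N/2 .
\end{equation}

By the \emph{slope of a ray} we mean the absolute value of its slope. The next lemma lets several rays reach one target each.

\begin{lemma}\label{lem:fan}
  Let $s_1<\dots<s_w<t_w<\dots<t_1$ be integers with $L=t_1-s_1\ge2$ and $t_w-s_w\ge0.9L$, and let $M\ge100L^3$ be an integer. In polynomial time one can find heights $h_i\in[0.9,1.1]$ and slopes $\sigma_i\in[0.8/L,1]$, all multiples of $1/M$, with the following property. The ray from $(s_i,0)$ up to the right with slope $\sigma_i$ passes strictly below $(t_i,h_i)$ and strictly above $(t_j,h_j)$ for all $j\ne i$.
\end{lemma}

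\begin{proof}
  Let $m_i=(s_i+s_{i+1})/2$ and $z_1=(t_1,1)$. Given $z_i=(t_i,y_i)$, let $z_{i+1}$ be the point with abscissa $t_{i+1}$ on the line through $z_i$ and $(m_i,0)$. Since the $m_i$ increase, the chain $z_w,\dots,z_1$ is increasing and concave. Since $m_{i-1}<s_i<m_i$, the slope of the ray from $(s_i,0)$ through $z_i$ lies strictly between the slopes of the chain edges at $z_i$. Hence this ray passes above all other $z_j$. For $i=w$ this gives $y_w\ge(t_w-s_w)/L\ge0.9$.

  The slope of the ray differs from those of the chain edges at $z_i$ by at least $y_i/(2L^2)>1/(3L^2)$. So the ray clears the other $z_j$ by at least $1/(3L^2)$. Now raise every $z_i$ by $1/(6L^2)$, and round heights and slopes to multiples of $1/M$. Rounding moves each point, and each ray over $[s_1,t_1]$, by at most $1/(100L^2)$.
\end{proof}

\section{Inapproximability for graph drawings}\label{sec:drawings}

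Let $c$ be twice the number of variables of $\varphi$. The drawing consists of $c$ horizontal \emph{wires} at heights $0,-1,\dots,1-c$, which are interrupted by a sequence of gadgets. We first describe what the gadgets do and then how they are drawn.

Imagine $c$ tokens, one starting on each wire, that travel from left to right. At a \emph{crossing}, the tokens on two adjacent wires must change places. At a \emph{switch}, they may change places or stay. A \emph{test} consists of a \emph{mark} on some wire and a later \emph{probe} on the top wire. It fails if the same token passes both. A run of the tokens is \emph{successful} if no test fails.

\begin{lemma}\label{lem:tokens}
  In polynomial time one can construct a sequence of gadgets that has a successful run if and only if $\varphi$ is satisfiable. All marks come first, in the reverse order of their probes.
\end{lemma}

\begin{proof}
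  We can apply a switch to any two wires, or a probe to any wire, by moving the tokens into position with crossings and undoing these crossings afterwards. Three switches allow an arbitrary permutation of three wires, which we call a \emph{shuffle}. We can also test that a given token is not on a given wire at a given time, by putting the mark at the beginning of the token's initial wire. These marks can be ordered as we like.

  Name the wires by the literals. Let $T_x$ and $F_x$ be the tokens that start on the wires $x$ and $\bar x$. Apply a switch to these two wires for each variable $x$, and call a literal true if its wire then carries a $T$-token. This defines an assignment, and every assignment arises in this way.

  For each clause, do the following. Shuffle its three wires, and test that the first of them carries no $F$-token. Shuffle them again, and test that none of the three carries a token of a variable other than its own. The second group of tests is passed exactly if the three tokens are back where they were before the clause. The first group can be passed exactly if the clause contains a true literal.
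\end{proof}

Give the gadgets distinct integer abscissae in their order, with a gap after the marks that is long enough for Lemma~\ref{lem:fan}. Apply that lemma to the abscissae $s_i$ of the marks and $t_i$ of the probes. Stretch the rays and heights vertically by $100cM$, and let $H$ be the largest height. Then stretch horizontally by an integer $D\ge100H$ that makes all slopes at most $1/10$. We keep the notation $s_i,t_i,h_i,\sigma_i$ for the new values. Now gadgets are at least $D$ apart and $\sigma_i\ge100c/D$. Each ray passes every point $(t_j,h_j)$ at vertical distance at least $100c$.

The wires keep their unit spacing, and the gadgets are drawn as follows.
\begin{itemize}
\item At a switch, the two wires meet in a vertex midway between them, by four edges of slopes $\pm1/2$.
\item At a crossing they do the same, by four edges of slopes $\pm2$.
\item At probe $i$, the top wire rises with slope $1/2$ to $(t_i,h_i)$ and returns with slope $-1/2$.
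\item For mark $i$, its wire rises by $1/2$ with slope $1/2$ at abscissa $s_i-D/4$ and continues horizontally. At abscissa $s_i$ it returns by a \emph{steep edge} with vector $(\sigma_i/2,-1/2)$.
\end{itemize}
The normal lines of the steep edge of mark $i$ are parallel to ray $i$ and within vertical distance $c$ of it. So they meet probe $i$ and pass above all other probes. We extend the wires on both sides until all these lines have left the strip $-c\le y\le H$. We then join $N$ copies of this drawing wire by wire, each in its own slab. The result $\Gamma$ is plane and has maximum degree~4.

\begin{theorem}\label{thm:drawings}
  For every $\eps>0$, it is \NP-hard to distinguish plane straight-line drawings with $n$ vertices and maximum degree~4 that have a GRR decomposition of size at most $n^\eps$ from those in which every GRR decomposition has size greater than $n^{1-\eps}$.
\end{theorem}

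\begin{proof}
  Suppose that $\varphi$ is satisfiable, and use a successful run in each copy. The tokens trace $c$ edge-disjoint $x$-monotone paths that cover $\Gamma$. We check that such a path has no conflicting edges. The normal of a horizontal edge meets the path only once.

  The normal of a slanted edge that is not steep has slope at least $1/2$ in absolute value, so it leaves the strip within horizontal distance $D/10$. Within that distance the path has only the slopes $0,\pm1/2$, or only the slopes $0,2$, or only the slopes $0,-2$. In each case its directions lie in a cone narrower than $90\dg$, so no chord is perpendicular to an edge.

  The normal of a steep edge leaves the band $-c\le y\le1$ within horizontal distance $D/10$. In that range it runs below the path on the left and above it on the right. Further away it meets only the probe of its own test, which the path does not use. Thus $c\le n_0\le n^\eps$ GRRs suffice.

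  Conversely, suppose that there are fewer than $N/2$ pieces, and take a clean slab. In each stretch between gadgets, a piece that meets the slab contains a whole wire. It contains no part of a second wire, since the two would conflict. So in each stretch the pieces correspond bijectively to the wires, and we can regard them as tokens. At a crossing the two pieces must change places, because the two upper edges form an acute angle and therefore conflict. No piece passes both the mark and the probe of a test, since these conflict too. Hence there is a successful run, and $\varphi$ is satisfiable. The theorem follows from~\eqref{eq:gap}.
\end{proof}

\section{Inapproximability for polygons with holes}\label{sec:polygons}

The proof of Theorem~\ref{thm:drawings} uses that pieces can cross and that each wire carries only one of them. In a polygon, neither is true. We therefore store information in the levels of holes. Sections~\ref{sec:diagrams} and~\ref{sec:formula} express $\varphi$ by a system of inequalities with a simple geometric description. Sections~\ref{sec:holes}--\ref{sec:complete} realize this system by a polygon.

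\subsection{Ray diagrams}\label{sec:diagrams}

\begin{definition}[Ray diagram]
  A \emph{ray diagram} has a finite set of \emph{bars}, which are closed intervals of the $x$-axis with disjoint interiors. A \emph{spike} of a bar is a vertical segment that goes up or down from an interior point of the bar. The diagram imposes the following constraints on a labeling $\theta$ of the bars by integers.
  \begin{enumerate}[1)]
  \item A \emph{signal} is a ray, neither horizontal nor vertical, that starts at an interior point of a bar $u$ and crosses exactly one spike, say of the bar $v$. It demands $\theta(u)\le\theta(v)$ if it points upwards, and $\theta(u)\ge\theta(v)$ if it points downwards.
  \item Every common endpoint of two bars is a step, a min-gate or a max-gate. A \emph{step} with left bar $a$ and right bar $b$ demands $\theta(a)<\theta(b)$.
  \item A \emph{min-gate} with left bar $p$ and right bar $q$ has a parameter $\sigma>0$ and three rays, which start at the common endpoint. The ray down to the right with slope $\sigma$ crosses a spike, say of the bar $r$. The ray down to the right with slope $\sigma/2$ crosses no other spike. The ray up to the left with slope $\sigma/2$ crosses no spike. The gate demands
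    \[ \theta(q)\ge\min\{\theta(p),\theta(r)\}. \]
  \item A \emph{max-gate} is a min-gate rotated by $180\dg$, so $q$ is now the left bar. It demands
    \[ \theta(q)\le\max\{\theta(p),\theta(r)\}. \]
  \end{enumerate}
  The abscissae of bar endpoints, spikes and origins of signals are called \emph{special}. They are distinct, apart from the common endpoints of bars. No ray passes through the free end of a spike. A labeling is \emph{valid} if it meets all demands.
\end{definition}

A diagram has \emph{size at most $M$} if its special abscissae are integers in $[-M,M]$, and all spike heights, signal slopes and gate parameters are multiples of $1/M$ not exceeding $M$. Rotating a diagram by $180\dg$ and reversing the order of the labels preserves validity.

\subsection{Encoding a formula}\label{sec:formula}

\begin{lemma}\label{lem:logic}
  Given $\varphi$, one can construct in polynomial time a ray diagram of polynomial size with the following properties. If $\varphi$ is satisfiable, the diagram has a valid labeling with values in $\{1,2\}$. Otherwise, it has no valid labeling at all.
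\end{lemma}

\begin{proof}
  The diagram passes a list of Boolean values from left to right through \emph{stages} $0,\dots,m$, which are linked by \emph{relays}. Let $W$ be a sufficiently large integer, polynomial in the size of $\varphi$, and let $\Lambda=1000W$. Stage $j$ lies within distance $W$ of the abscissa $j\Lambda$. The relay after it lies within distance $W$ of $(j+\frac12)\Lambda$. All special abscissae are chosen as distinct integers.

  \medskip\noindent\emph{Relays.}
  Some bars of a stage have an \emph{exit} point, and the next stage has equally many \emph{entry} points on its bars. If there are $w$ exits, the relay has $w$ disjoint bars, each with one upward and one downward spike. By Lemma~\ref{lem:fan}, we send a signal from the $i$-th exit up to the right, so that among the spikes of the relay it crosses only the upward spike of the $i$-th bar from the right. By the same lemma rotated by $180\dg$, we send a signal from the $i$-th entry down to the left, crossing only the downward spike of the same bar. Here exits and entries are counted from the left. If $u$ has the $i$-th exit, $v$ is this relay bar and $u'$ has the $i$-th entry, then
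  \[ \theta(u)\le\theta(v)\le\theta(u'). \]
  We say that $v$ and $u'$ carry the same value as $u$. A value is dropped by giving its bar no exit.

  \medskip\noindent\emph{Stages.}
  Each of the stages $1,\dots,m-1$ has one bar for each entry and performs one of three operations. We use $\sigma=1/(20W)$, and spikes inside stages have height $1/5$.
  \begin{itemize}
  \item \emph{Copy.} A new bar $r$ is placed at the left end. It has an upward spike to the left of its exit. A signal of slope $\sigma$ goes up to the left from a chosen bar $u$, so $\theta(u)\le\theta(r)$. The bar $r$ carries the value of $u$.
  \item \emph{Split.} A new bar $r$ is placed as for a copy. A second new bar $p$ is attached to the right end of a chosen bar $q$ by a max-gate with parameter $\sigma$. So $\theta(q)\le\max\{\theta(p),\theta(r)\}$.
  \item \emph{Join.} The rightmost bar $r$ gets a downward spike to the right of its entry. A new bar $q$ is attached to the right end of another chosen bar $p$ by a min-gate with parameter $\sigma$. So $\theta(q)\ge\min\{\theta(p),\theta(r)\}$. The bar $q$ carries the conjunction of the values of $p$ and $r$.
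  \end{itemize}
  Copying the rightmost value and dropping the original rotates the list. Hence any two values can be joined.

  Stage $0$ has a single bar $b$, which carries the value \emph{true}. For each variable $x$ we split a bar carrying this constant, and we let the two new bars carry $x$ and $\bar x$. For each clause we join the negations of its three literals, which gives the value ``this clause is violated''. Only these values enter stage $m$. That stage has a single bar $z$, which has all the entries.

  To close the cycle, extend $b$ to the left up to $-2W$, and attach the bar $a=[-2\Lambda,-2W]$ to it by a step. Give $a$ an upward spike of height $5$ at $-\Lambda$. Let $T=(m+1)\Lambda$, extend $z$ to the right up to $4T$, and send a signal from $3T$ up to the left with slope $1/T$. This gives
  \begin{equation}\label{eq:cycle}
    \theta(z)\le\theta(a)<\theta(b).
  \end{equation}

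  \medskip\noindent\emph{The rays cross only the intended spikes.}
  All spikes except that of $a$ have height at most $1.1$.

  A relay signal has slope at least $0.8/(502W)$. Spikes beyond its relay are at horizontal distance at least $998W$ from its origin, where it is more than $1.5$ away from the axis. Upward relay signals move away from $a$. In its own stage a relay signal meets no spike, because an upward spike lies to the left of all exits and a downward spike lies to the right of all entries.

  A ray of a copy, split or join stays within $1/10$ of the axis inside its stage. The stage has just one spike, so the ray crosses it exactly if it points towards it, as intended. Every other spike is at horizontal distance at least $498W$, where the ray is more than $12$ away from the axis.

  The signal from $z$ has height at least $2$ over all stages and relays, and height at most $4$ at the spike of $a$. So we have a ray diagram. Its size is polynomial if we use Lemma~\ref{lem:fan} with one value $M\ge100\Lambda^3$ that is a multiple of $20WT$.

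  \medskip\noindent\emph{Labelings.}
  Given a satisfying assignment, label $a$ and $z$ with $1$. Label every other bar with $2$ if it carries a true value and with $1$ otherwise. All values entering $z$ are false, so this labeling is valid.

  Conversely, let $\theta$ be valid, and call a bar \emph{high} if its label is at least $\theta(b)$. Relays and copies pass on highness, so in each split $q$ is high, and hence $p$ or $r$ is high. Choose an assignment in which, for each variable, the new bar of the true literal is high. By induction over the stages, every bar that carries a true value is high. If a clause were violated, then $z$ would be high, contradicting~\eqref{eq:cycle}. Thus $\varphi$ is satisfiable.
\end{proof}

\subsection{From a diagram to a polygon}\label{sec:holes}

Take a diagram of size at most $M$. Over a special abscissa, the height of each of its rays is a multiple of $1/(2M)$. Stretch the diagram vertically by $200M$, and let $H\ge200$ be the largest spike height. Then stretch it horizontally by a sufficiently large integer $D$, which is polynomial in $M$. We obtain the following properties.
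\begin{enumerate}[(N1)]
\item All special abscissae are multiples of $D$, and $D\ge100H$.
\item Every ray has slope between $100/D$ and $1/10$.
\item Whenever a ray passes the abscissa of a spike on its own side of the axis, its vertical distance from the free end of the spike is at least $100$.
\end{enumerate}

Each bar $I$ becomes a hole with the same name. We start from the rectangle $I\times[-1,1]$ and modify it near the special abscissae.
\begin{itemize}
\item \emph{Free end.} At a left endpoint $\xi$ that is not shared, the hole begins with the wedge $(\xi+2,1)$, $(\xi,0)$, $(\xi+2,-1)$. Its \emph{tip} is $(\xi,0)$. Right endpoints are mirrored.
\item \emph{Spike.} For an upward spike of height $h$ at $\xi$, add a trapezoid whose top side joins $(\xi-1,h)$ to $(\xi+1,h)$ and whose flanks have slopes $\pm1/2$. Downward spikes are mirrored.
\item \emph{Signal.} For a signal from $\xi$ up to the right with slope $\sigma$, cut the triangle $(\xi-2,-1)$, $(\xi,0)$, $(\xi+\sigma,-1)$ out of the bottom of the hole. The normal rays of the \emph{steep edge} from $(\xi,0)$ to $(\xi+\sigma,-1)$ are parallel to the signal and within vertical distance $2$ of it. The other three directions are mirrored.
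\item \emph{Step.} At a step at $g$, the left hole ends with the edge from $(g-3,1)$ to its tip $(g+1,-1)$. The right hole begins with the edge from its tip $(g-1,1)$ to $(g+3,-1)$.
\item \emph{Gate.} At a min-gate at $g$ with parameter $\sigma$, the hole $p$ ends with the \emph{steep edge} from $(g,-1)$ to its tip $A=(g+\sigma,1)$. The hole $q$ begins with the edge from its tip $B=(g+2\sigma,1)$ to $(g+2\sigma+4,-1)$; see Fig.~\ref{fig:gate}. For a max-gate, rotate this picture about $(g,0)$.
\end{itemize}
By (N1), the modifications at different abscissae are more than $D/2$ apart. The holes are disjoint simple polygons, and the construction commutes with rotation by $180\dg$.

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=0.75]
    \fill[gray!30] (-4,1)--(1,1)--(0,-1)--(-4,-1)--cycle;
    \fill[gray!30] (2,1)--(9,1)--(9,-1)--(6,-1)--cycle;
    \draw[thick] (-4,1)--(1,1)--(0,-1)--(-4,-1);
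    \draw[thick] (9,1)--(2,1)--(6,-1)--(9,-1);
    \draw[dashed] (-4,2)--(0,2)--(1.5,1.25)--(3,2)--(9,2);
    \draw[dashed] (-4,-2)--(9,-2);
    \draw (1,1)--(1.5,1.25)--(2,1)--(1.5,0.75)--cycle;
    \draw (0,-2)--(1.5,0.75)--(7,-2);
    \node at (-2,0) {$p$};
    \node at (7,0) {$q$};
    \node at (0.45,0.7) {\small $A$};
    \node at (2.65,1.28) {\small $B$};
    \node at (1.5,1.65) {\small $F$};
    \node at (1.65,0.3) {\small $G$};
    \node at (0,-2.35) {\small $E$};
    \node at (7,-2.35) {\small $E'$};
  \end{tikzpicture}
  \caption{A min-gate, with $\sigma$ exaggerated. The holes are grey. The rails (dashed) and the thin segments are the possible routes of the cuts in Section~\ref{sec:complete}.}
  \label{fig:gate}
\end{figure}

Enclose the holes in a rectangle of vertical extent $[-H-10,H+10]$, called the \emph{core}. Make it so wide that it reaches at least $D$ beyond the holes, and that every ray of the diagram is more than $H+200$ away from the axis when it passes a vertical side. Widen the core on both sides by its diameter to obtain the \emph{slab}. The polygon $\Pol$ is a rectangle of the same vertical extent that contains $N$ disjoint copies of the slab, with their holes removed.

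\subsection{Few pieces give a valid labeling}\label{sec:sound}

Suppose that $\Pol$ has a GRR decomposition with fewer than $N/2$ pieces. Fix a clean slab, and consider the pieces that meet its core. The interior of each such piece is connected and has points on both sides of the slab. So it contains a simple polygonal arc that crosses the slab from its left side to its right side. These arcs are disjoint. Number them $\gamma_1,\dots,\gamma_k$ from bottom to top, and let $R_j$ be the piece containing $\gamma_j$. The arcs avoid the holes. The \emph{level} $\theta(u)$ of a hole $u$ is the number of arcs below it.

\begin{lemma}\label{lem:order}
  A point of $R_j$ in the core lies above $\gamma_i$ for all $i<j$ and below $\gamma_i$ for all $i>j$.
\end{lemma}

\begin{proof}
  Join the point to a point $t$ of $\gamma_j$ in the core by a path as in Lemma~\ref{lem:known}(ii). The distance to $t$ never exceeds the diameter of the core, so the path stays in the slab. It lies in $R_j$, so it avoids the interiors of the other pieces and hence their arcs.
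\end{proof}

\begin{lemma}\label{lem:level}
  Let $\rho$ be a normal ray of a hole $u$ with origin $s$, and suppose that $\rho$ leaves the core through its top side. Then
  \begin{enumerate}[(i)]
  \item the only piece containing $s$ is $R_{\theta(u)}$;
  \item every hole that $\rho$ meets has level at least $\theta(u)$;
  \item no piece $R_j$ with $j\le\theta(u)$ meets $\rho$ outside $s$.
  \end{enumerate}
  If $\rho$ leaves through the bottom side, the same holds with $R_{\theta(u)+1}$ in~(i), with ``at most'' in~(ii), and with $j>\theta(u)$ in~(iii).
\end{lemma}

\begin{proof}
  Let $R_j$ contain $s$. By Observation~\ref{obs:normal}, the ray avoids $\gamma_j$. Since it reaches the top side, it lies above $\gamma_j$, and so does every hole that it meets, including $u$. By Lemma~\ref{lem:order}, the point $s$, and hence $u$, lies below all arcs $\gamma_i$ with $i>j$. Thus $j=\theta(u)$, which proves (i) and (ii). Part (iii) is Observation~\ref{obs:normal} for $R_{\theta(u)}$, and it follows from Lemma~\ref{lem:order} for the lower pieces. The other case is symmetric.
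\end{proof}

\begin{lemma}\label{lem:sound}
  The levels form a valid labeling of the diagram.
\end{lemma}

\begin{proof}
  Consider a signal from $u$ that crosses a spike of $v$. By (N2) and (N3), a normal ray of its steep edge meets the hole $v$. So Lemma~\ref{lem:level}(ii) gives the required inequality.

  Consider a step at $g$ with left hole $a$ and right hole $b$. The normal ray of $a$ at $(g,-1)$ is vertical and meets $b$ in the point $s=(g,1/2)$. Hence $\theta(a)\le\theta(b)$, and $s\notin R_{\theta(a)}$ by Lemma~\ref{lem:level}(iii). The normal ray of $b$ at $s$ has direction $(1,2)$, so $s\in R_{\theta(b)}$ by Lemma~\ref{lem:level}(i). Thus $\theta(a)<\theta(b)$.

  Now consider a min-gate at $g$ with parameter $\sigma$. Let the spike of $r$ have abscissa $\xi=g+d$ and height $h$, so that $h>\sigma d$. Suppose that $\theta(q)<\min\{\theta(p),\theta(r)\}$, and let $R=R_{\theta(q)+1}$. Choose $\eta\in(0,1)$ with $(\sigma+\eta)d<h$, and put $x_1=g-\eta$ and $x_2=g+2\sigma+\eta$. Apply Lemma~\ref{lem:level}(iii) to the vertical normal rays of $p$ at $(x_1,-1)$, of $q$ at $(x_2,1)$, and of $r$ at $(\xi,-h)$. It shows that every point $(x,y)\in R$ satisfies
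  \[ x=x_1\ \Rightarrow\ y\le-1,\qquad x=x_2\ \Rightarrow\ y\ge1,\qquad x=\xi\ \Rightarrow\ y\le-h . \]
  Since $R$ crosses the slab, it contains a point $s$ with abscissa $x_1$ and a point $t=(\xi,y)$. Take a path from $s$ to $t$ as in Lemma~\ref{lem:known}(ii). Let $s''$ be its first point with abscissa $x_2$, and let $s'$ be its last point before $s''$ with height $-1$. After $s'$ and up to $s''$, the path is above height $-1$ and so avoids the line $x=x_1$. Hence the abscissa of $s'$ lies in $[x_1,x_2]$. Therefore
  \begin{align*}
    |s''t|^2-|s't|^2
    &\ge(\xi-x_2)^2+(1-y)^2-(\xi-x_1)^2-(1+y)^2\\
    &=-4y-(x_2-x_1)(2\xi-x_1-x_2)\\
    &\ge4h-4(\sigma+\eta)d>0 .
  \end{align*}
  This contradicts the choice of the path, because $s''$ comes after $s'$. Max-gates are symmetric.
\end{proof}

\subsection{A labeling with two values gives three pieces}\label{sec:complete}

Let $\theta$ be a valid labeling with values in $\{1,2\}$, and use it in all copies. We draw two cuts from the left side of $\Pol$ to its right side. The \emph{lower cut} passes through the holes with label~1, and the \emph{upper cut} through those with label~2.

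At a min-gate at $g$ with parameter $\sigma$, we use the points
\[
  F=\Bigl(g+\tfrac{3\sigma}{2},\,1+\tfrac\sigma4\Bigr),\quad
  G=\Bigl(g+\tfrac{3\sigma}{2},\,1-\tfrac\sigma4\Bigr),\quad
  E=(g,-2),\quad E'=(g+\sigma+6,-2).
\]
The \emph{upper rail} is the line $y=2$ with two kinds of detours. It follows the trapezoid of each upward spike at vertical distance~1. At each min-gate it dips to $F$, by edges of slopes $-1/2$ and $1/2$. The \emph{lower rail} is defined symmetrically, with detours at downward spikes and max-gates.

The upper cut follows the upper rail, except that it is interrupted by each hole with label~2. It leaves the rail on a \emph{ramp} of slope $-1/2$ to the left tip of the hole, and it returns from the right tip on a ramp of slope $1/2$. The lower cut is symmetric. At a min-gate the ramps are replaced by the following routes; see Fig.~\ref{fig:gate}.
\begin{center}
  \begin{tabular}{c|l|l}
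    $(\theta(p),\theta(q))$ & lower cut & upper cut\\ \hline
    $(1,1)$ & $A,\ G,\ B$ & rail\\
    $(1,2)$ & $A,\ G,\ E'$, rail & rail, $F,\ B$\\
    $(2,1)$ & rail, $E,\ G,\ B$ & $A,\ F$, rail\\
    $(2,2)$ & rail & $A,\ G,\ B$
  \end{tabular}
\end{center}
At a max-gate we use the rotated routes, with the labels 1 and 2 exchanged. We count $EG$ and its rotated images as \emph{steep edges}. The normals of $EG$ have slope $(3\sigma/2)/(3-\sigma/4)$, which lies between $\sigma/2$ and $\sigma$.

Let $f_1^-$ be the graph formed by the lower cut and the lower boundaries of the holes with label~1. Let $f_1^+$ be the graph that uses their upper boundaries instead. Define $f_2^-$ and $f_2^+$ in the same way for the upper cut and label~2. These are graphs of piecewise linear functions, and $f_1^+$ lies strictly below $f_2^-$. At a gate this can be read off the table. At a step it holds because the left hole has label~1 and the right hole has label~2. So $\Pol$ is divided into three simple polygons: one below $f_1^-$, one between $f_1^+$ and $f_2^-$, and one above $f_2^+$.

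\begin{lemma}\label{lem:complete}
  These three polygons are GRRs.
\end{lemma}

\begin{proof}
  We apply Lemma~\ref{lem:known}(i). Normal rays on the outer rectangle cause no problem. By symmetry it suffices to show, for $f\in\{f_1^-,f_2^-\}$, that no upward normal ray of $f$ meets $f$ again. Such a ray then stays above the polygon that $f$ bounds from above.

  Call an edge \emph{flat} if its slope is less than~1 in absolute value. Each edge of $f$ is flat or is a steep edge of one of three kinds:
  \begin{enumerate}[(a)]
  \item the steep edge of an upward signal from a hole $u$, which lies on $f^-_{\theta(u)}$;
  \item the steep edge of $p$, or the edge $EG$, at a min-gate;
  \item the image of $EG$ at a max-gate with $\theta(p)=1$ and $\theta(q)=2$, which lies on $f_2^-$.
  \end{enumerate}
  The construction gives two further properties.
  \begin{enumerate}[(B1)]
  \item Start at the lower end of a steep edge and follow $f$ in the direction in which the upward normals of that edge lean. Then $f$ does not rise for a horizontal distance of $D/2$.
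  \item The graph $f$ stays below height~3, except where $f_2^-$ follows the rail over an upward spike of a hole with label~1. There it is at most~2 above the hole.
  \end{enumerate}
  In (B1), the stretch is horizontal in cases (a) and (b). In case (c), it consists of the descending image of $GB$ and the horizontal bottom of $q$.

  Let $\rho$ be the normal ray at a point $s$ of a flat edge. If $\rho$ is vertical, it does not meet $f$ again. Otherwise assume, by symmetry, that it leans to the right. Its slope exceeds~1. If it meets $f$ again, then some part of a steep edge that rises to the right lies between $s$ and the meeting point. By (B1), the edges within distance $D/2$ to the left of that steep edge have nonnegative slope, whereas the edge of $s$ has negative slope. So $\rho$ has risen by more than $D/2$ when it meets $f$. This exceeds the height of $\Pol$, a contradiction.

  Now let $\rho$ be a normal ray of a steep edge. By (B1), it stays above $f$ for a horizontal distance of $D/2$. From there on its height is at least $48$, by (N2). By (B2), it can meet $f$ only if $f=f_2^-$, and only over an upward spike of a hole $v$ with $\theta(v)=1$. It leaves $\Pol$ within its own core, so $v$ belongs to the same copy.

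  Compare $\rho$ with a ray $\rho'$ of the diagram: the signal in case (a), and the upward ray of slope $\sigma/2$ of the gate in cases (b) and (c). The ray $\rho$ is nowhere more than~3 below $\rho'$. If $\rho'$ misses the spike of $v$, then by (N3) the ray $\rho$ passes at least $97$ above its free end. As $\rho$ has slope at most $1/10$, it then also clears the flanks. So $\rho'$ must cross the spike of $v$.

  In case (a), this means $\theta(v)\ge\theta(u)=2$. In case (b), it is excluded by the definition of a gate. In case (c), it means $v=r$, and $2=\theta(q)\le\max\{\theta(p),\theta(r)\}$ together with $\theta(p)=1$ gives $\theta(v)=2$. Each case contradicts $\theta(v)=1$.
\end{proof}

\begin{theorem}\label{thm:main}
  For every $\eps>0$, it is \NP-hard to distinguish polygons with holes and $n$ vertices that have a GRR decomposition of size~3 from those in which every GRR decomposition has size greater than $n^{1-\eps}$. This holds even if the outer boundary is a rectangle and the coordinates are integers bounded by a polynomial in $n$.
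\end{theorem}

\begin{proof}
  Build $\Pol$ from the diagram of Lemma~\ref{lem:logic}. If $\varphi$ is satisfiable, Lemma~\ref{lem:complete} gives three GRRs. Otherwise there is no valid labeling, so by Lemma~\ref{lem:sound} every decomposition has at least $N/2$ pieces. By~\eqref{eq:gap}, this is more than $n^{1-\eps}$. All coordinates are polynomially bounded and have a common denominator of polynomial size. Uniform scaling preserves GRRs and makes the coordinates integers.
\end{proof}

\section{Triangulations}\label{sec:triang}

The cuts of Section~\ref{sec:complete} bend at Steiner points. We now turn these points into small holes, so that all cuts become diagonals of one triangulation. Two additional cuts pass through the small holes that the labeling leaves unused.

A \emph{helper} is a triangular hole with a horizontal side of length $\eta$ and two sides of slopes $\pm1/2$. Its \emph{tips} are the ends of the horizontal side. The number $\eta$ is inverse polynomial and much smaller than $1/D$. We add three kinds of helpers to $\Pol$.
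\begin{itemize}
\item An \emph{inner helper} is placed at each bend of a rail and at each point where a cut can join or leave a rail. Its horizontal side faces away from the $x$-axis. Inner helpers on the same rail are more than~1 apart.
\item A \emph{gate helper} is placed at the point $G$ of each min-gate, with its horizontal side on top. It has its left tip at $G$, and the helper at $E$ has its right tip at $E$. So the steep edge $EG$ is unchanged. Max-gates are symmetric.
\item For each inner helper, two \emph{outer helpers} are placed at horizontal distance $1/10$ to its left and to its right. Each is $1/25$ farther from the $x$-axis than the rail at its abscissa.
\end{itemize}
We also give each vertical side of $\Pol$ four new vertices, at heights $\pm2$ and $\pm(2+1/25)$. Call the resulting polygon $\Pol'$.

\begin{theorem}\label{thm:triang}
  For every $\eps>0$, it is \NP-hard to distinguish the following two cases for a triangulated polygon with holes and $n$ vertices.
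  \begin{enumerate}[(i)]
  \item There is a decomposition into five GRRs, each of which is a union of triangles of the triangulation.
  \item Every GRR decomposition, even with Steiner points, has size greater than $n^{1-\eps}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The proofs in Section~\ref{sec:sound} are not affected by additional holes. So $\Pol'$ is in case (ii) if $\varphi$ is unsatisfiable.

  Now take a valid labeling with values in $\{1,2\}$. Draw the lower and the upper cut as before, but let each of them enter every helper on its route at the left tip and leave it at the right tip. By the table, each gate helper lies on exactly one of the two cuts. An inner helper of the upper rail lies either on the upper cut or strictly above it. In the second case we call it \emph{unused}.

  Draw a third cut from left to right through all outer helpers of the upper rail. Between the two outer helpers of an inner helper, it passes through that inner helper if it is unused, and it goes straight otherwise. A rail has slopes $0$ and $\pm1/2$, and at a bend that points away from the axis, its slope changes by $1/2$. Hence a straight connection passes at least $\frac1{25}-\frac1{40}-O(\eta)>0$ above the inner helper. All edges of the third cut have slope at most $0.9+O(\eta)$ in absolute value, so they are flat. A fourth cut is drawn symmetrically along the lower rail.

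  The four cuts are disjoint, and every hole lies on exactly one of them. So they divide $\Pol'$ into five simple polygons. The boundaries along the third and fourth cut consist of flat edges only, so their normal rays do not meet them again. On the other boundaries, the steep edges are as before and all other edges are flat. Property (B2) still holds. Property (B1) still holds because the helpers at $E$ and $G$ turn their horizontal sides to the stretches in question. The proof of Lemma~\ref{lem:complete} therefore shows that all five polygons are GRRs.

  It remains to find a triangulation that does not depend on the labeling. Consider all segments that the four cuts can use:
  \begin{itemize}
  \item the parts of the rails between helpers, and the ramps;
  \item at each gate, the segments $AF$, $FB$, $AG$, $GB$, $EG$ and $GE'$, or their rotated images;
  \item the straight connections and detours of the third and fourth cut.
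  \end{itemize}
  Each of these segments, taken between the appropriate tips, is a diagonal of $\Pol'$. No two of them cross; for the gates, see Fig.~\ref{fig:gate}. We extend them to a triangulation in polynomial time. If $\varphi$ is satisfiable, this triangulated polygon is in case (i).
\end{proof}

\begin{corollary}
  Let $\eps>0$. Unless $\PP=\NP$, no polynomial-time algorithm approximates the minimum size of a GRR decomposition within a factor of $n^{1-\eps}$ in any of the following settings: polygons with holes and arbitrary cuts; polygons with holes and cuts along diagonals; polygons with holes and cuts along a given triangulation; plane straight-line drawings. In each setting, a factor of $O(n)$ is achievable.
\end{corollary}

\begin{proof}
  Apply Theorems~\ref{thm:drawings}, \ref{thm:main} and~\ref{thm:triang} with $\eps/3$. For the upper bound, a triangulation of a polygon with holes has fewer than $2n$ triangles, and a plane drawing has fewer than $3n$ edges. Each triangle and each edge is a GRR.
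\end{proof}

\section{Conclusions}

The number of regions in the protocol of Tan and Kermarrec~\cite{tk} cannot be approximated in any useful sense. Even for a network area that is known to consist of three GRRs, no polynomial-time algorithm can guarantee $n^{1-\eps}$ of them, unless $\PP=\NP$. In particular, the problem is \NP-hard for a fixed number of pieces, and no guarantee that depends only on the optimum is possible. Restricting the cuts does not help: the 2-approximation of~\cite{npr} for triangulated simple polygons has no analogue with holes. The same exponent holds for plane drawings.

\subsubsection*{Open questions}

Section~\ref{sec:sound} uses that the pieces have disjoint connected interiors, so it does not cover pieces that overlap or have articulation points. Can covers by GRRs be approximated? Conversely, the reduction for drawings needs crossing contacts. Is there a good approximation for general drawings if only non-crossing or proper contacts are allowed?

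Our steep edges are almost perpendicular to the direction in which the pieces extend. Does the problem become approximable if the computed pieces may violate the condition on normal rays by a fixed small angle? Finally, what is the complexity of deciding whether two GRRs suffice for a polygon with holes?

\end{document}
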